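\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\pL}{\pi_p^{\mathrm L}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\numberwithin{equation}{section}
\title[Superreflexivity and Lipschitz summability]{Superreflexivity and the testing problem\\ of Farmer and Johnson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
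Farmer and Johnson asked whether the Lipschitz $p$-summing norm of a map
can be computed by precomposing it with contractions defined on finite
subsets of $\ell_{p'}$. We determine all Banach spaces for which such a
test works: for each $1\le p<\infty$, they are exactly the spaces that
are not superreflexive. In these spaces the test is exact, and for a map
with Banach domain a single smooth contraction attains the norm. In the
opposite direction, there is a Lipschitz map from $c_0$ to $\ell_2$ that
is Lipschitz $p$-summing for no finite $p$, although it becomes
Lipschitz $1$-summing after composition with any Lipschitz map defined
on a subset of any superreflexive space. For $1<p<\infty$, the largest
loss in the $\ell_{p'}$ test on metric spaces of aspect ratio $D$ has
order $D^{1/\max\{p,2\}}$.
\end{abstract}
\maketitle

\section{Introduction}

The absolutely $p$-summing norm of a linear operator is determined by
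its compositions with linear contractions defined on $\ell_{p'}$, where
$1/p+1/p'=1$; see \cite{DJT}. When Farmer and Johnson \cite{FJ}
introduced Lipschitz $p$-summing maps, they asked in their Problem~5
whether finite subsets of $\ell_{p'}$ play the same role in the
nonlinear theory.

Pellegrino and Teixeira \cite{PT} showed that they do not when
$1<p<\infty$. On the six-point space $K_{3,3}$, every uniformly convex
space loses a factor strictly greater than one \cite[Theorem~1.6]{PT}.
They also found spaces that do give exact tests. For maps with Banach
domain these are the spaces $\ell_\infty^n$ taken together, each
infinite-dimensional $C(K)$, and $\ell_1$. For maps with metric domain,
finite subsets of $\ell_1$ suffice
\cite[Theorems~1.1, 1.2, 11.1 and Corollary~11.2]{PT}. These results
leave open which Banach spaces give an exact test. They also leave open
whether the $\ell_{p'}$ test holds up to a constant, since the loss on
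$K_{3,3}$ is at most $3^{1/p}$. We answer both questions.

All Banach spaces are real. A contraction is a map with Lipschitz
constant at most one, and $\Lip_1(X)$ is the set of real contractions on
$X$. For a Lipschitz map $T:X\to Y$ between metric spaces and
$1\le p<\infty$, the norm $\pL(T)\in[0,\infty]$ is the best constant $C$
in
\begin{equation}\label{eq:def}
 \Big(\sum_i a_i\,d_Y(Tx_i,Ty_i)^p\Big)^{1/p}
 \le C\sup_{g\in\Lip_1(X)}\Big(\sum_i a_i|g(x_i)-g(y_i)|^p\Big)^{1/p}.
\end{equation}
Here $(x_i,y_i,a_i)_i$ runs over all \emph{tests}, that is, finite
families of pairs of points with weights $a_i\ge0$. For a Banach space
$V$ put
\[
 \tau_{p,V}(T)=\sup\{\pL(T\circ S):\ A\subset V\text{ finite},\
 S:A\to X,\ \Lip(S)\le1\}.
\]
Clearly $\tau_{p,V}(T)\le\pL(T)$. By McShane's theorem, real
contractions extend from subsets, so the supremum in \eqref{eq:def} can
be computed on the endpoints of the test. In particular,
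$\pL(T\circ S)\le\tau_{p,V}(T)\Lip(S)$ for a Lipschitz map $S$ on an
arbitrary subset of $V$. Recall that $V$ is superreflexive if every
Banach space finitely representable in $V$ is reflexive.

\begin{theorem}\label{thm:main}
Let $V$ be a Banach space and let $1\le p<\infty$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $V$ is not superreflexive.
\item[(ii)] $\pL(T)=\tau_{p,V}(T)$ for every Lipschitz map $T$ between
metric spaces.
\item[(iii)] For every Lipschitz map $T$ from a Banach space $X$ into a
metric space, there is a Fr\'echet $C^\infty$ contraction $F:V\to X$
with $\pL(T\circ F)=\pL(T)$, whether this norm is finite or not.
\item[(iv)] A Lipschitz map $T:c_0\to\ell_2$ is Lipschitz $p$-summing
whenever $T\circ F$ is Lipschitz $p$-summing for every Lipschitz map
$F:V\to c_0$.
\end{enumerate}
\end{theorem}

Thus a Banach space either computes the norm exactly or fails even to
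detect whether it is finite, and the alternative does not depend on $p$.
The test spaces of \cite{PT} all contain the spaces $\ell_1^n$.
Theorem~\ref{thm:main} shows that this is unnecessary: James's
nonreflexive space of type two \cite{James} gives an exact test, in
every equivalent norm. Since $\pL=\pi_p$ on linear operators
\cite[Theorem~2]{FJ}, every nonsuperreflexive space also recovers all
absolutely $p$-summing norms.

The positive half rests on a geometric statement. We say that a finite
metric space $(M,d)$ \emph{lifts to $V$ with constant $L$} if there are
finite sets $A_n\subset V$, contractions $S_n:A_n\to M$, and
probabilities $\mu_{n,x}$ on $S_n^{-1}(x)$, $x\in M$, with two
properties.
\begin{enumerate}
\item[(L1)] For all $n,x,y$, some coupling $(u,v)$ of $\mu_{n,x}$ and
$\mu_{n,y}$ satisfies $\E\|u-v\|\le L\,d(x,y)$.
\item[(L2)] For every $x\in M$ and $p<\infty$,
\[
 \lim_{n\to\infty}\ \sup_{g\in\Lip_1(A_n)}
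 \Big\|g-\int g\,d\mu_{n,x}\Big\|_{L_p(\mu_{n,x})}=0 .
\]
\end{enumerate}

\begin{theorem}\label{thm:lift}
If $V$ is not superreflexive, then every finite metric space lifts to
$V$ with every constant $L>1$.
\end{theorem}

Metric descriptions of superreflexivity begin with Bourgain
\cite{Bourgain}. The closest predecessor of Theorem~\ref{thm:lift} is
the OpenAI preprint \cite{OAI}, which proves that a nonsuperreflexive
space has no nontrivial Markov type. It constructs reversible walks with
linear drift from the equal-signs-additive norms of Brunel and Sucheston
\cite{BS75,BS76}, a periodic action of a free group on the line, and
random increasing charts. Section~\ref{sec:waves} adapts that
construction to an arbitrary finite metric. A lift requires three
further things: constants tending to one, separation of entire fibers,
and concentration. These are obtained in Section~\ref{sec:exact}.

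The negative half is witnessed by one map, which serves for all
superreflexive spaces and all exponents at once.

\begin{theorem}\label{thm:universal}
Let $X$ be a nonsuperreflexive Banach space and $Y$ an
infinite-dimensional Banach space. There is a contraction $T:X\to Y$
with relatively compact range such that $\pL(T)=\infty$ for all
$1\le p<\infty$, while $\tau_{1,V}(T)<\infty$ for every superreflexive
space $V$.
\end{theorem}

The norms $\pL$ are nonincreasing in $p$ \cite{FJ}, so all the numbers
$\tau_{p,V}(T)$ are then finite. Neither hypothesis can be dropped. A
superreflexive $X$ can itself be taken as $V$, and a Lipschitz map with
finite-dimensional range is Lipschitz $p$-summing.

For the spaces $\ell_q$ we find the order of the loss. Let $K_{p,q}(D)$
be the least $K$ such that $\pL(T)\le K\tau_{p,\ell_q}(T)$ for every map
$T$ on a finite metric space whose nonzero distances lie in $[1,D]$.

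\begin{theorem}\label{thm:rate}
Let $1\le p<\infty$, $1<q<\infty$, and $s=\min\{q,2\}$. There is
$c_{p,q}>0$ such that
\[
 c_{p,q}\,D^{1-1/s}\le K_{p,q}(D)\le D^{1-1/s}\qquad(D\ge1).
\]
The lower bound holds already for Hilbert-valued maps. In particular,
for $1<p<\infty$ the loss in the $\ell_{p'}$ test has order
$D^{1/\max\{p,2\}}$.
\end{theorem}

Markov type is a known obstruction to representing a metric space by
probability measures; see Andoni, Naor and Neiman \cite{ANN}. An upper
bound for $\tau_{p,V}$ requires more than the absence of lifts, because
scalar contractions must be produced on the domain of every pullback.
For pullbacks of graphs of large girth, Section~\ref{sec:girth} obtains
them by rounding the distributions of random walks.

\section{Lifts and summing norms}\label{sec:lifts}

The first two lemmas isolate the argument of \cite[Section~11]{PT}. The
second is an instance of the coset construction of Khot and Naor
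\cite{KN}.

\begin{lemma}\label{lem:transfer}
If $M$ lifts to $V$ with constant $L$, then $\pL(T)\le L\tau_{p,V}(T)$
for every map $T$ from $M$ into a metric space and every $1\le p<\infty$.
\end{lemma}

\begin{proof}
Fix a test $(x_i,y_i,a_i)_i$ on $M$. Replace the $i$th pair by all pairs
$(u,v)$ in $A_n$, with weights $a_i\mu_{n,x_i}(u)\mu_{n,y_i}(v)$. The
left side of \eqref{eq:def} for $T\circ S_n$ on the new test equals that
for $T$ on the old one. For $g\in\Lip_1(A_n)$, the function
$x\mapsto\int g\,d\mu_{n,x}$ is $L$-Lipschitz by (L1). By Minkowski's
inequality and (L2), the scalar supremum for the new test is at most $L$
times that for the old one, plus a term tending to zero as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $(W,\rho)$ be a finite metric space and let $1\le s<\infty$. There
are a finite set $\Omega$, a surjection $\varphi:\Omega\to W$, and a map
$\psi:\Omega\to\ell_s^N$ such that
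\[
 \|\psi(\omega)-\psi(\omega')\|_s^s\ge\rho(\varphi\omega,\varphi\omega')
 \qquad(\omega,\omega'\in\Omega).
\]
Between any two fibers of $\varphi$ there is a bijection along which
equality holds.
\end{lemma}

\begin{proof}
Fix $o\in W$. The fiber over $w$ consists of the sets of edges of the
complete graph on $W$ whose set of odd-degree vertices is
$\{o\}\triangle\{w\}$. Put
$\psi(\omega)=(\rho(e)^{1/s}\mathbf 1_{\{e\in\omega\}})_e$, where
$\rho(e)$ is the distance between the ends of $e$. If $\omega,\omega'$
lie over $w\ne w'$, then $\omega\triangle\omega'$ contains a path from
$w$ to $w'$, which gives the inequality. The bijection is
$\omega\mapsto\omega\triangle\{ww'\}$.
\end{proof}

Write $\dH(\omega,\omega')$ for the number of coordinates in which two
elements of $\Omega^n$ differ.

\begin{lemma}\label{lem:conc}
Let $(\Omega,\mu)$ be a finite probability space, and let $C,\alpha>0$.
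Suppose that $\Psi_n:\Omega^n\to V$ satisfy
$\|\Psi_n\omega-\Psi_n\omega'\|\le C(\dH(\omega,\omega')/n)^\alpha$ for
all $n$. Then the images of $\mu^{\otimes n}$ under $\Psi_n$ satisfy
\textup{(L2)}.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $B$ with $Ct^\alpha\le\eta+Bt$ on $[0,1]$. For a
real contraction $g$ put $f=g\circ\Psi_n$ and
$f_1(\omega)=\min_{\omega'}(f(\omega')+B\dH(\omega,\omega')/n)$. Then
$f-\eta\le f_1\le f$, and a change of one coordinate changes $f_1$ by at
most $B/n$. Orthogonality of martingale differences bounds the variance
of $f_1$ by $B^2/n$. Hence $\|f-\E f\|_2\le\eta+B/\sqrt n$, uniformly in
$g$. Since $|f-\E f|\le C$, the conclusion follows for every finite $p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
Let the nonzero distances of $(M,d)$ lie in $[1,D]$. The metric
$\rho=D^{s-1}d$ satisfies $d^s\le\rho\le D^{s-1}d^s$. Apply
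Lemma~\ref{lem:parity} to $(M,\rho)$ and put
$\Psi_n(\omega)=n^{-1/s}(\psi(\omega_1),\dots,\psi(\omega_n))\in\ell_s$.
Give the label $x$ to the set $\Psi_n(\varphi^{-1}(x)^n)$, and equip
this set with the image of the uniform measure. Points labeled $x$ and
$y$ are at distance at least $\rho(x,y)^{1/s}$, and the coordinatewise
bijection is a coupling at exactly this distance. Together with
Lemma~\ref{lem:conc}, this shows that $M$ lifts to $\ell_s$ with constant
$D^{1-1/s}$. Now apply Lemma~\ref{lem:transfer}. When $q>2$, use also
that $\tau_{p,\ell_2}\le\tau_{p,\ell_q}$, by Dvoretzky's theorem.
\end{proof}

\section{Waves in equal-signs-additive norms}\label{sec:waves}

A basis $(e_i)$ is \emph{equal-signs-additive} if the norm of a linear
combination is unchanged when two consecutive coefficients of the same
sign, or one of them zero, are merged into their sum. The norm is then
unchanged by the insertion or deletion of zero coefficients, and merging
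any two consecutive coefficients does not increase it. Brunel and
Sucheston \cite{BS75,BS76} proved these facts, and showed that a space
with such a basis is finitely representable in every nonreflexive space;
see \cite[Lemma~2.2 and Theorem~2.3]{OR}, where these bases are used to
embed diamond graphs. The same conclusion therefore holds in every
nonsuperreflexive space.

Given such a basis, put $f_i=e_{2i-1}-e_{2i}$ and
$\lambda(n)=\|f_1+\dots+f_n\|$, with $\lambda(0)=0$. Merging shows that
deleting terms from $\sum a_if_i$ does not increase its norm. Thus
$\lambda$ is nondecreasing and subadditive, and
$\|\sum_{i\le n}\pm f_i\|\le2\lambda(n)$. By convexity,
$\|\sum a_if_i\|\le\|\sum b_if_i\|$ whenever $0\le a_i\le b_i$.

\begin{lemma}\label{lem:esa}
If $V$ is not superreflexive, there is a space with an
equal-signs-additive basis that is finitely representable in $V$ and
satisfies, for some $C_1\ge1$ and $0<\alpha\le1/2$,
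\begin{equation}\label{eq:growth}
 \lambda(j)\le C_1(j/n)^\alpha\lambda(n)\qquad(0\le j\le n,\ n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
If $V$ has no finite cotype, then $\ell_\infty$, and hence $\ell_1$, is
finitely representable in $V$ by the Maurey--Pisier theorem \cite{MP}.
The unit vector basis of $\ell_1$ has the required properties. Otherwise
the space of Brunel and Sucheston inherits some cotype $q<\infty$ from
$V$. For $j\ge1$, apply the cotype inequality to $\lfloor n/j\rfloor$
consecutive sums of $j$ vectors $f_i$. This gives
$\lfloor n/j\rfloor^{1/q}\lambda(j)\le C\lambda(n)$.
\end{proof}

We transfer the norm to finitely supported signed measures on $\R$ by
setting $\|\sum a_i\delta_{t_i}\|=\|\sum a_ie_i\|$ for $t_1<t_2<\cdots$.
A \emph{dipole} is a measure $\delta_a-\delta_b$. An \emph{$m$-wave of
amplitude $\ell$} is a measure whose atoms, read from left to right, fall
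into $2m$ consecutive groups. The odd-numbered groups consist of
positive atoms with total mass $\ell$, and the even-numbered groups of
negative atoms with total mass $-\ell$. Its norm is $\ell\lambda(m)$.

For measures $\xi_1,\dots,\xi_n$ on $(0,1)$, let $[\xi_1,\dots,\xi_n]$ be
the sum of their translates by $1,\dots,n$, respectively. Deleting a
block $\xi_i$ of total mass zero does not increase the norm. If at most
$j$ blocks are nonzero and each is a sum of at most $C$ dipoles in
$(0,1)$, then taking one dipole from each block at a time gives
\begin{equation}\label{eq:dipoles}
 \|[\xi_1,\dots,\xi_n]\|\le2C\lambda(j).
\end{equation}

We shall use the following theorem of Jakobsen \cite{Jak}; a short proof
by Ramsey's theorem is in \cite[Section~3]{OAI}. For every finite ordered
set $\Lambda$ and every $\eta>0$, there is a random strictly increasing
map $\iota:\Lambda\to(0,1)$, taking finitely many values, such that the
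laws of $\iota(\Lambda')$ and $\iota(\Lambda'')$ are within $\eta$ in
total variation whenever $\Lambda',\Lambda''\subset\Lambda$ have the same
cardinality. We call the values of $\iota$ \emph{charts}.

\begin{proposition}\label{prop:model}
Let $(M,d)$ be a finite metric space with integer distances and at least
two points, and let $k\ge1$ be an integer. There is $C_0=C_0(M,k)$ with
the following property. For every $m\ge1$ there are a finite graph with
vertex set $W=\bigsqcup_{x\in M}W_x$, probabilities $\nu_x$ on $W_x$, and
finite sums $z(w)$ of dipoles in $(0,1)$, $w\in W$, such that for all
$x\ne y$:
\begin{enumerate}
\item[(a)] If $w\in W_x$ and $w'\in W_y$ are joined by a path with at
most $k$ edges, then $z(w')-z(w)$ is an almost wave of amplitude at least
$d(x,y)$.
\item[(b)] There is a coupling $(w,w')$ of $\nu_x,\nu_y$ in which $w,w'$
are adjacent with probability at least $1-1/k$, and $z(w')-z(w)$ is
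always either zero or an almost wave of amplitude $d(x,y)$.
\end{enumerate}
Here an almost wave of amplitude $\ell$ is the sum of an $m$-wave of
amplitude $\ell$ and at most $C_0$ dipoles, all supported in $(0,1)$.
\end{proposition}

\begin{proof}
Order $M$, and choose disjoint nondegenerate intervals
$I_x=[a_x,b_x]\subset(0,1)$. For $x<y$ let $h_{xy}$ be an increasing
homeomorphism of $\R$ that commutes with integer translations and
satisfies $h_{xy}(b_x)=a_y$ and $h_{xy}(a_x+1)=b_y$. Put
$h_{yx}=h_{xy}^{-1}$. These choices do not depend on $m$. For every
ordered pair $x\ne y$, the map $h_{xy}$ sends $[b_x,a_x+1]+\Z$ onto
$I_y+\Z$. Therefore
\begin{equation}\label{eq:pingpong}
 h_{xy}(I_{x'}+\Z)\subset I_y+\Z\qquad(x'\ne x).
\end{equation}
For $x<y$ define
\[
 c_{xy}=d(x,y)\sum_{j=0}^{m-1}(\delta_{a_y+j}-\delta_{b_y+j}),\qquad
 c_{yx}=d(x,y)\sum_{j=0}^{m-1}(\delta_{a_x+1+j}-\delta_{b_x+j}).
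\]
Then $(h_{xy})_*c_{yx}=-c_{xy}$ for every ordered pair $x\ne y$.

Let $\gamma=(x_0,\dots,x_l)$ be a sequence in $M$ with $l\le k$, distinct
consecutive terms, and $x_0\ne x_l$. Put
\[
 H_i=h_{x_0x_1}\circ\dots\circ h_{x_{i-1}x_i},\qquad
 \xi_\gamma=\sum_{i=1}^l(H_{i-1})_*c_{x_{i-1}x_i},
\]
where $H_0$ is the identity. Replacing consecutive terms $x,y,x$ by $x$
does not change $\xi_\gamma$, so suppose that $x_{i+1}\ne x_{i-1}$
throughout. By \eqref{eq:pingpong}, the sets $H_{i-1}(I_{x_i}+\Z)$
decrease with $i$. They can thus be written as $[\alpha_i,\beta_i]+\Z$,
with nested nondegenerate intervals $[\alpha_i,\beta_i]\subset I_{x_1}$.
Consequently
\[
 \xi_\gamma^0=\sum_{j=0}^{m-1}\sum_{i=1}^l
 d(x_{i-1},x_i)(\delta_{\alpha_i+j}-\delta_{\beta_i+j})
\]
is an $m$-wave of amplitude $\ell=\sum_id(x_{i-1},x_i)\ge d(x_0,x_l)$.

The measure $\xi_\gamma$ is given by the same formula with each
$\alpha_i$ and $\beta_i$ shifted by an integer independent of $m$. A unit
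shift of $a$ changes $\sum_{j<m}\delta_{a+j}$ by one dipole. Also,
$-\xi_\gamma^0$ becomes an $m$-wave when its first group of atoms is
translated by $m$, at the cost of $\ell$ dipoles. There are finitely many
sequences $\gamma$. Hence, for some $C_0=C_0(M,k)$, each of
$\pm\xi_\gamma$ is an $m$-wave of amplitude $\ell$ plus at most $C_0$
dipoles.

Let $\Lambda$ consist of the supports of all the $c_{xy}$ and their
images under compositions of at most $k$ of the homeomorphisms. Take a
random chart on $\Lambda$ with $\eta=1/(2k)$, and let $t_1<\dots<t_N$
list the points in the ranges of all charts. For a large integer $K$ put
\[
 B=\Big\{\sum_{j<N}n_j(\delta_{t_j}-\delta_{t_{j+1}}):
 n_j\in\{1,\dots,K\}\Big\}.
\]
Let $W_x$ consist of the quadruples $w=(x,\iota,\sigma,b)$, where $\iota$
is a chart, $\sigma=\pm1$, and $b\in B$. Set $z(w)=b$. Under $\nu_x$ the
chart has its given law, and $(\sigma,b)$ is uniform and independent of
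it. For $x\ne y$, join $(x,\iota,\sigma,b)$ to $(y,\iota',\sigma,b')$ if
\begin{equation}\label{eq:edge}
 \iota'=\iota\circ h_{xy}\ \text{ on }\Lambda\cap h_{xy}^{-1}(\Lambda),
 \qquad b'=b+\sigma\iota_*c_{xy}.
\end{equation}
The first condition is symmetric and implies
$\iota'_*c_{yx}=-\iota_*c_{xy}$, so the graph is undirected.

Consider a path as in (a), with label sequence $\gamma$, charts
$\iota_0,\dots,\iota_l$, and sign $\sigma$. By \eqref{eq:edge} and the
choice of $\Lambda$, we have $\iota_{i-1}=\iota_0\circ H_{i-1}$ on
$\supp c_{x_{i-1}x_i}$. Thus $z(w')-z(w)=(\iota_0)_*(\sigma\xi_\gamma)$.
Extend $\iota_0$ to a strictly increasing map $\R\to(0,1)$. It carries
waves to waves of the same amplitude and dipoles to dipoles, and (a)
follows.

For (b), the sets $\Lambda\cap h_{xy}^{-1}(\Lambda)$ and
$h_{xy}(\Lambda)\cap\Lambda$ have the same cardinality. We can therefore
couple two random charts $\iota,\iota'$ so that the first condition in
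\eqref{eq:edge} fails with probability at most $1/(2k)$. Given these
charts, put $c=\iota_*c_{xy}$, choose $(\sigma,b)$ uniformly, and set
\[
 (\sigma',b')=
 \begin{cases}
 (\sigma,b+\sigma c),&b+\sigma c\in B,\\
 (-\sigma,b),&b+\sigma c\notin B.
 \end{cases}
\]
This is a permutation of $\{\pm1\}\times B$. Indeed, $(\sigma',b')$ is
the image of $(\sigma',b'-\sigma'c)$ if $b'-\sigma'c\in B$, and of
$(-\sigma',b')$ otherwise. We have thus coupled $\nu_x$ and $\nu_y$. The
measure $c$ ranges over a finite subset of the lattice generated by the
$\delta_{t_j}-\delta_{t_{j+1}}$, so for large $K$ the second case has
probability at most $1/(2k)$. Finally, $b'-b$ is always $0$ or
$\pm\iota_*\xi_{(x,y)}$.
\end{proof}

Reversing a sign at the boundary is a familiar device for nonreversible
Markov chains \cite{DHN}. Here it makes the increments in (b) bounded
even on the exceptional event, whatever the size of $B$.

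\section{Exact testing on nonsuperreflexive spaces}\label{sec:exact}

The map $z$ separates only those vertices that are near each other in the
graph. We add a small Euclidean component to separate the others, and
then concatenate many independent copies.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We may assume that $M$ has at least two points. We may also assume that
$d$ is integer valued, since for large $\kappa$ the metric
$\lceil\kappa d\rceil/\kappa$ dominates $d$ and is within a factor
arbitrarily close to one of it. Take the norm of Lemma~\ref{lem:esa} and
fix $0<\varepsilon<1/4$. Choose $\beta\in(0,1)$, then $k$, and then $m$,
so that
\begin{equation}\label{eq:parameters}
 C_1\beta^\alpha\le\varepsilon,\qquad
 \varepsilon\sqrt{\beta k}\ge2\diam M,\qquad
 2C_0(M,k)\,C_1m^{-\alpha}\le\varepsilon.
\end{equation}
Take the graph of Proposition~\ref{prop:model}. Let $\rho$ be the minimum
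of $k$ and the graph distance, the latter being infinite between
different components. Apply Lemma~\ref{lem:parity} to $(W,\rho)$ with
$s=2$, and put $\Omega_x=\varphi^{-1}(W_x)$. Let $\mu_x$ be the law of a
uniform point of $\varphi^{-1}(w)$, where $w$ has law $\nu_x$. For
$\omega\in\Omega^n$ define
\[
 Z(\omega)=\frac{[z(\varphi\omega_1),\dots,z(\varphi\omega_n)]}{\lambda(mn)},
 \qquad
 H(\omega)=\frac{(\psi(\omega_1),\dots,\psi(\omega_n))}{\sqrt n}\in\ell_2 .
\]
For a pair $\omega,\omega'$, write $\Delta Z=Z(\omega')-Z(\omega)$, and
similarly for other maps.

Let $J_1$ be a linear map from the span of the values of $Z$ into $V$
with $\|\xi\|\le\|J_1\xi\|\le(1+\varepsilon)\|\xi\|$. Choose a norming
functional for each of the finitely many vectors $J_1\Delta Z$. The
common kernel of these functionals is infinite dimensional. By
Dvoretzky's theorem, there is a linear map $J_2$ from the span of the
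values of $H$ into this kernel with $\|h\|\le\|J_2h\|\le2\|h\|$. Put
$\Psi_n=J_1Z+\varepsilon J_2H$. The norming functionals give
$\|J_1\Delta Z\|\le\|\Delta\Psi_n\|$, and hence also
$\|\varepsilon J_2\Delta H\|\le2\|\Delta\Psi_n\|$. Therefore
\begin{equation}\label{eq:sum}
 \max\Big\{\|\Delta Z\|,\frac\varepsilon2\|\Delta H\|\Big\}
 \le\|\Delta\Psi_n\|
 \le(1+\varepsilon)\|\Delta Z\|+2\varepsilon\|\Delta H\|.
\end{equation}
By \eqref{eq:growth}, \eqref{eq:dipoles} and \eqref{eq:parameters}, the
dipoles in a concatenation of at most $n$ almost waves have total norm at
most
\begin{equation}\label{eq:error}
 2C_0\lambda(n)\le\varepsilon\lambda(mn).
\end{equation}

We first separate the fibers. Let $x\ne y$, $\omega\in\Omega_x^n$, and
$\omega'\in\Omega_y^n$. Let $j$ be the number of indices $i$ with
$\rho(\varphi\omega_i,\varphi\omega_i')=k$. If $j\ge\beta n$, then
$\|\Delta H\|^2\ge\beta k$, and so $\|\Delta\Psi_n\|\ge\diam M$. If
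$j<\beta n$, delete these $j$ blocks from $\lambda(mn)\Delta Z$. Each has
mass zero, so the norm does not increase. By
Proposition~\ref{prop:model}(a), the remaining blocks are almost waves of
amplitude at least $d(x,y)$. The concatenation of their wave parts has
norm at least
\[
 d(x,y)\lambda(mn-mj)\ge d(x,y)\big(\lambda(mn)-\lambda(mj)\big)
 \ge(1-\varepsilon)d(x,y)\lambda(mn).
\]
Using \eqref{eq:error} and $d(x,y)\ge1$, we obtain in both cases
\begin{equation}\label{eq:separation}
 \|\Delta\Psi_n\|\ge(1-2\varepsilon)d(x,y).
\end{equation}

Next we couple the fibers. Combine the coupling in
Proposition~\ref{prop:model}(b) with the bijections of
Lemma~\ref{lem:parity} to couple $\mu_x$ and $\mu_y$, and take $n$
independent copies. Then $\|\Delta Z\|\le d(x,y)+\varepsilon$ always, by
\eqref{eq:error}, and $\E\|\Delta H\|^2=\E\rho(w,w')\le2$. By
\eqref{eq:sum},
\begin{equation}\label{eq:coupling}
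 \E\|\Delta\Psi_n\|\le(1+6\varepsilon)d(x,y).
\end{equation}

Finally, $W$ and $\Omega$ are finite and do not depend on $n$. If
$\dH(\omega,\omega')=j$, then \eqref{eq:growth} and \eqref{eq:dipoles}
give $\|\Delta Z\|\le C(j/n)^\alpha$, and clearly
$\|\Delta H\|\le C(j/n)^{1/2}$, with $C$ independent of $n$. Hence
Lemma~\ref{lem:conc} applies to $\Psi_n$.

Let $A_n$ be the union of the sets
$(1-2\varepsilon)^{-1}\Psi_n(\Omega_x^n)$, labeled by $x$, and let
$\mu_{n,x}$ be the image of $\mu_x^{\otimes n}$. By
\eqref{eq:separation}, the labeling is well defined and is a contraction.
By \eqref{eq:coupling}, we have a lift with constant
$(1+6\varepsilon)/(1-2\varepsilon)$.
\end{proof}

\begin{proof}[Proof of
\textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}
in Theorem~\ref{thm:main}]
The norm $\pL(T)$ is the supremum of the norms of the restrictions of $T$
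to finite sets. Thus (i) implies (ii), by Theorem~\ref{thm:lift} and
Lemma~\ref{lem:transfer}.

Assume (ii). We follow the extension and gluing arguments of
\cite[Lemma~3.1 and Corollary~11.2]{PT}. Let $T$ have Banach domain $X$,
and let $K<\pL(T)$. By \cite[Theorem~1.1]{PT}, $\pL(T)$ is the supremum
of $\pL(T\circ U)$ over all $n$ and all contractions
$U:\ell_\infty^n\to X$. Together with (ii), this gives such a $U$, a
finite set $A\subset V$, and a contraction $S:A\to\ell_\infty^n$ with
$\pL(T\circ U\circ S)>K$.

Norming functionals provide a linear contraction $Q:V\to\ell_\infty^N$
that is isometric on $A$. Coordinatewise extension and truncation give a
bounded contraction $P:\ell_\infty^N\to\ell_\infty^n$ with $P\circ Q=S$
on $A$. Convolve $U\circ P$ with a smooth probability density of small
support, and compose the result with $Q$. We obtain a bounded $C^\infty$
contraction $V\to X$ that is as close to $U\circ S$ on $A$ as we wish, so
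the strict inequality on a test is preserved.

Hence, for numbers $K_j<\pL(T)$ tending to $\pL(T)$, there are bounded
$C^\infty$ contractions $F_j:V\to X$ and finite sets $A_j\subset V$ with
$\pL(T\circ F_j|_{A_j})>K_j$. Put $b_j=1+1/j$ and fix a functional
$v^*\in V^*$ of norm one. Choose vectors $v_j$ and smooth functions
$\theta_j:\R\to[0,1]$, with disjoint compact supports tending to
infinity, such that $\theta_j=1$ on $v^*(v_j+b_jA_j)$ and
$\|\theta_j'\|_\infty\|F_j\|_\infty\le1-1/b_j$. The locally finite sum
\[
 F(v)=\sum_j\theta_j(v^*(v))\,F_j\big((v-v_j)/b_j\big)
\]
is $C^\infty$, and its derivative has norm at most one. Restriction to
$v_j+b_jA_j$ gives $\pL(T\circ F)\ge K_j/b_j$. This proves (iii), and
(iii) clearly implies (iv).
\end{proof}

\section{Maps into graphs of large girth}\label{sec:girth}

In this section $V$ has martingale type $s\in(1,2]$. This means that
$\E\|\sum d_i\|^s\le C\sum\E\|d_i\|^s$ for all finite $V$-valued
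martingale difference sequences. By Pisier's theorem \cite{Pisier}, every
superreflexive space has this property for some $s>1$, and $\ell_q$ has
it with $s=\min\{q,2\}$ for $1<q<\infty$. Constants denoted by $C_V$
depend only on $V$ and $s$. Graphs are now finite and connected, have at
least one edge, and are regarded as geodesic spaces with edges of length
one.

The first lemma is the martingale decomposition argument of Naor, Peres,
Schramm and Sheffield \cite{NPSS}.

\begin{lemma}\label{lem:walk}
If $(u_i)$ is a stationary reversible Markov chain on a finite subset of
$V$ with steps of norm at most $r$, then
$\E\max_{j\le t}\|u_j-u_0\|\le C_Vrt^{1/s}$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Put $b(u)=\E[u_1-u_0\mid u_0=u]$, $d_i=u_i-u_{i-1}-b(u_{i-1})$, and
$d_i'=u_{i-1}-u_i-b(u_i)$. Both $(d_1,\dots,d_t)$ and $(d_t',\dots,d_1')$
are martingale difference sequences bounded by $2r$, the second by
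reversibility. Moreover,
\[
 2(u_j-u_0)=\sum_{i\le j}d_i-\sum_{i\le j}d_i'+b(u_0)-b(u_j).
\]
The second sum is a difference of two partial sums of the reversed
sequence. Apply Doob's inequality in $L_s$ and martingale type.
\end{proof}

The next lemma attaches to each point of a pullback a unimodal function
on a path of the graph. The minimax step follows Ball's use of Markov
chains \cite{Ball}, with Ces\`aro averages as in \cite{MN}. The positive
kernel is that of Haagerup \cite{Haagerup}. The passage from a measure on
a tree to a line is familiar from the study of amenable equivalence
relations \cite{Adams}.

\begin{lemma}\label{lem:profiles}
There are $0<c\le10^{-4}$ and $R_0\ge2$, depending only on $V$ and $s$,
with the following property. Let $R\ge R_0$; then $r=cR^{1-1/s}$ is at
least one. Let $G$ be a graph of girth greater than $20R$, let
$A\subset V$ be finite, and let $S$ map $A$ to the vertices of $G$, with
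\begin{equation}\label{eq:coarse}
 d_G(Su,Sv)\le\|u-v\|+1\qquad\text{whenever }\|u-v\|\le R.
\end{equation}
Call $u,v\in A$ \emph{close} if $\|u-v\|\le r$. There are nonnegative
functions $w_u$, $u\in A$, on the vertices of $G$ such that
\begin{enumerate}
\item[(a)] $\supp w_u$ is a geodesic path in the ball $B_G(Su,2R)$, each
nonempty set $\{w_u>\theta\}$ with $\theta\ge0$ is a subpath, and
$\max w_u\ge1/6$;
\item[(b)] $\sum_x|w_u(x)-w_v(x)|^2\le10^{-4}$ whenever $u,v$ are close.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\lceil10^8R\rceil$. Choose $c$ small and then $R_0$ large, so that
$r\ge1$ and
\begin{equation}\label{eq:c-choice}
 (C_Vrt^{1/s}+1)/R\le1/8\qquad(R\ge R_0),
\end{equation}
with $C_V$ from Lemma~\ref{lem:walk}. Since $s\le2$, we have
$r\le10^{-4}\sqrt R$.

Let $\cT$ be the vertex set of the universal covering tree of $G$, with
distance $d$. A lift of $u\in A$ is a pair $\tu=(u,o(\tu))$, where
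$o(\tu)\in\cT$ lies above $Su$. Call $\tu,\tv$ close if $u,v$ are close
and $d(o(\tu),o(\tv))\le2r$. By \eqref{eq:coarse} and the girth
condition, if $v$ is close to $u$, then exactly one lift of $v$ is close
to a given $\tu$.

Put $\zeta=e^{-1/R}$. For finitely supported signed measures on $\cT$,
let
\[
 Q(\nu,\nu')=\iint\zeta^{d(x,y)}\,d\nu(x)\,d\nu'(y),\qquad
 Q(\nu)=Q(\nu,\nu).
\]
Given a root $o$, put $\nu^o=\zeta^{d(o,\cdot)}\nu$, and let $\cT_y^o$ be
the set of vertices whose path to $o$ contains $y$. Then
\[
 Q(\nu)=\nu^o(\cT)^2+(1-\zeta^2)\sum_{y\ne o}
 \zeta^{-2d(o,y)}\nu^o(\cT_y^o)^2 .
\]
To check this, expand the squares and use
$1+(1-\zeta^2)\sum_{j=1}^h\zeta^{-2j}=\zeta^{-2h}$ for two vertices whose
paths from $o$ share $h$ edges. In particular, $Q$ is nonnegative and
convex. Put $|\nu|_o=(\sum_{y\ne o}\nu(\cT_y^o)^2)^{1/2}$. Since
$1-\zeta^2\ge1/R$,
\begin{equation}\label{eq:kernel}
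 |\nu^o(\cT)|\le\sqrt{Q(\nu)},\qquad |\nu^o|_o\le\sqrt{RQ(\nu)}.
\end{equation}

Consider the families of probabilities $m_{\tu}$ on the balls
$B_{\cT}(o(\tu),2rt)$ that are equivariant under deck transformations.
They form a finite-dimensional compact convex set. Put
$Z_u=Q(m_{\tu},\delta_{o(\tu)})\in[0,1]$, which is independent of the
lift. We claim that some family satisfies
\begin{equation}\label{eq:minimax}
 t\,Q(m_{\tu}-m_{\tv})+8(2-Z_u-Z_v)\le4
 \qquad\text{for all close }\tu,\tv.
\end{equation}
The left side is convex in the family. It depends only on $(u,v)$ and is
symmetric in this pair. By the minimax theorem, it suffices to achieve
\eqref{eq:minimax} on average for each symmetric probability on the close
pairs of $A$.

Such a probability is the law of $(u_0,u_1)$ for a stationary reversible
chain; states of mass zero are made absorbing. Lift the chain to a chain
$(\tu_j)$ with close consecutive terms, write $o_j=o(\tu_j)$, and set
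\[
 m_{\tu}=\frac1t\sum_{j=0}^{t-1}\E[\delta_{o_j}\mid\tu_0=\tu].
\]
Stationarity and equivariance give $\E Q(m_{\tu_0})=\E Q(m_{\tu_1})$.
Conditioning on $\tu_0$ and telescoping, we get
\[
 \E Q(m_{\tu_0}-m_{\tu_1})=2\,\E Q(m_{\tu_0},m_{\tu_0}-m_{\tu_1})
 =\frac2t\,\E Q(m_{\tu_0},\delta_{o_0}-\delta_{o_t})\le\frac2t .
\]
Let $N=\max_{j\le t}\|u_j-u_0\|$. If $N\le R$, then
$d(o_0,o_j)=d_G(Su_0,Su_j)\le N+1$ for all $j\le t$. Indeed, by induction
$d(o_0,o_j)\le N+1+2r$, which is less than half the girth, so the two
distances agree and \eqref{eq:coarse} applies. It follows that
$1-\zeta^{d(o_0,o_j)}\le(N+1)/R$, and this bound is trivial if $N>R$.
Lemma~\ref{lem:walk} and \eqref{eq:c-choice} give $\E(1-Z_{u_0})\le1/8$,
which proves the claim. Fix a family satisfying \eqref{eq:minimax}. Since
each point is close to itself, we obtain
\begin{equation}\label{eq:reiter}
 Z_u\ge3/4,\qquad Q(m_{\tu}-m_{\tv})\le4/t\quad(\tu,\tv\text{ close}).
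\end{equation}

Define probabilities $P_{\tu}=m_{\tu}^{o(\tu)}/Z_u$. Let $\tu,\tv$ be
close, and put $o=o(\tu)$, $Z'=m_{\tv}^o(\cT)$, and $P'=m_{\tv}^o/Z'$.
Then $Z'\ge\frac34e^{-2r/R}\ge\frac12$. By \eqref{eq:kernel} and
\eqref{eq:reiter},
\[
 |P_{\tu}-P'|_o\le2|(m_{\tu}-m_{\tv})^o|_o+4|Z_u-Z'|\,|m_{\tv}^o|_o
 \le12\sqrt{R/t}.
\]
The density of $P_{\tv}$ with respect to $P'$ lies between $e^{-4r/R}$
and $e^{4r/R}$. Hence
$|P_{\tv}-P'|_o\le(8r/R)|P'|_o\le16r/\sqrt R$. Adding the two estimates
gives
\begin{equation}\label{eq:flows}
 |P_{\tu}-P_{\tv}|_o\le28\cdot10^{-4}<1/200.
\end{equation}

A half-tree is one of the two components left by deleting an edge. Let
$a_{\tu}(x)$ be the least $P_{\tu}$-mass of a half-tree containing $x$.
This minimum is attained by deleting an edge incident to $x$. The measure
$P_{\tu}-P_{\tv}$ gives opposite masses to the two sides of each edge, so
\eqref{eq:flows} implies
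\[
 \sum_x|a_{\tu}(x)-a_{\tv}(x)|^2\le2|P_{\tu}-P_{\tv}|_o^2\le10^{-4}.
\]
Each set $\{a_{\tu}>\theta\}$ is an intersection of half-trees, and is
therefore connected. If $\theta\ge1/3$, it cannot contain three neighbors
of one vertex, since they lie in disjoint half-trees. If
$d(o,x)>2R$, where $o=o(\tu)$, then
$a_{\tu}(x)\le P_{\tu}(\cT_x^o)\le\frac43e^{-2}<\frac13$. Thus, for
$\theta\ge1/3$, the set is empty or a path in $B_{\cT}(o,2R)$. At a
minimizer of $x\mapsto\int d(x,y)\,dP_{\tu}(y)$ we have $a_{\tu}\ge1/2$.

Let $w_u$ be the function $(a_{\tu}-1/3)_+$ transferred to $G$. It is
independent of the lift. The covering map is isometric on
$B_{\cT}(o,3R)$, and this ball contains the supports associated with
$\tu$ and with every $\tv$ close to it. Both assertions follow.
\end{proof}

We round these functions with a random threshold and a random order, in
the manner of Calinescu, Karloff and Rabani \cite{CKR}. The
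square-summable bound in (b) prevents a logarithmic loss over the
possible lengths of the paths.

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:profiles}, there is a random
$g\in\Lip_1(A)$ such that $\E|g(u)-g(v)|\ge r/24$ whenever
$d_G(Su,Sv)\ge5R$.
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly in $[1/24,1/8]$. Put $\sigma_u=\{w_u>\theta\}$,
and let $\sigma_u^+$ be the union of the sets $\sigma_v$ over all $v$
close to $u$. Fix $u$. For $v$ close to $u$ we have
$\|w_u-w_v\|_\infty\le1/100$. Hence $\sigma_v$ is a subpath of
$\supp w_u$ containing every maximum point of $w_u$, and consequently
$|\sigma_u^+|\le2\max_v|\sigma_v|$.

Let $N(\theta)=|\{w_u>\theta\}|$, and put $\eta_j=2^{-j/2}/100$ for
$j\ge0$. By Lemma~\ref{lem:profiles}(b), at most $2^j$ vertices satisfy
$|w_u-w_v|>\eta_j$. Thus
\[
 |\sigma_v|\le N(\theta-\eta_j)+2^j .
\]
Since $N$ is monotone, the thresholds with
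$N(\theta)<2^{j+1}\le N(\theta-\eta_j)$ have Lebesgue measure at most
$\eta_j$. As $\sum_j\eta_j<1/24$, with probability at least $1/2$ this
occurs for no $j$. In that event, choosing $j$ with
$2^j\le N(\theta)<2^{j+1}$ gives $|\sigma_v|\le3|\sigma_u|$ for all $v$
close to $u$, and so $|\sigma_u^+|\le6|\sigma_u|$.

Independently of $\theta$, order the vertices of $G$ uniformly at random.
Let $\chi(u)$ be the first vertex of $\sigma_u$, and call $u$ good if
$\chi(u)$ is also the first vertex of $\sigma_u^+$. Each $u$ is good with
probability at least $1/12$. If $u,v$ are close and both good, then
$\chi(u)=\chi(v)$, because neither vertex precedes the other.

Assign independent fair bits $\beta_x\in\{0,1\}$ to the vertices. Let $B$
be the set of good $u$ with $\beta_{\chi(u)}=1$, and put
$g=(r-\dist(\cdot,B))_+$, with $g=0$ if $B$ is empty. For good $u$ we
have $g(u)=r\beta_{\chi(u)}$. Given the threshold and the order, $g(v)$
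depends only on bits within distance $2R+2r$ of $Sv$. If
$d_G(Su,Sv)\ge5R$, the bit $\beta_{\chi(u)}$ is not among them. Hence the
conditional expectation of $|g(u)-g(v)|$ is at least $r/2$ whenever $u$
is good.
\end{proof}

\begin{proposition}\label{prop:pullback}
Let $D\ge1$, let $G$ be a graph of girth greater than $20D$, and put
$d_D=\min\{d_G,D\}$. For every finite $A\subset V$ and every contraction
$S:A\to(G,d_D)$, there is a random $g\in\Lip_1(A)$ such that
\[
 d_D(Su,Sv)\le C_VD^{1/s}\,\E|g(u)-g(v)|\qquad(u,v\in A).
\]
Consequently, $\tau_{p,V}(T)\le C_VD^{1/s}$ for every $p$ and every
contraction $T$ on a subset of $(G,d_D)$.
\end{proposition}

\begin{proof}
Assign independent fair bits to the vertices and interpolate affinely on
the edges. The resulting $f:G\to[0,1]$ is a contraction for $d_D$. For
any $x,y\in G$, some vertex has coefficients in $f(x)$ and $f(y)$ that
differ by at least $\frac12\min\{d_G(x,y),1\}$. This is seen by
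considering points on the same edge, on adjacent edges, and on disjoint
edges. Conditioning on the other bits gives
$\E|f(x)-f(y)|\ge\frac14\min\{d_G(x,y),1\}$.

Let $S'u$ be a vertex nearest to $Su$. For every power of two $R$ with
$R_0\le R\le D/6$, the map $S'$ satisfies \eqref{eq:coarse}. Let $g_R$ be
the corresponding function from Lemma~\ref{lem:round}. Take $g=g_R$ with
probability $\frac18(R/D)^{1/s}$, and take $g=f\circ S$ with the
remaining probability, which is at least $1/2$.

Put $\delta=d_D(Su,Sv)$. If $\delta<12R_0$, then $f$ contributes at least
$\delta/(96R_0)$ to $\E|g(u)-g(v)|$. Otherwise choose a power of two $R$
with $\delta/12<R\le\delta/6$. Then $d_G(S'u,S'v)\ge6R-1\ge5R$, and $g_R$
contributes at least
\[
 \frac18\Big(\frac RD\Big)^{1/s}\frac{cR^{1-1/s}}{24}
 \ge\frac{c\,\delta}{2304\,D^{1/s}}.
\]
This proves the first assertion. For the second, raise the inequality to
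the power $p$, apply Jensen's inequality, and sum over a test.
\end{proof}

\section{Counterexamples for superreflexive spaces}\label{sec:examples}

We use two results of Pellegrino and Teixeira on finite connected metric
graphs, whose edges may have arbitrary positive lengths.
\begin{enumerate}
\item[(G1)] Let $E$ be a finite metric space with at least two points.
There are metric graphs $G$ of arbitrarily large girth whose vertices are
partitioned into fibers $G_x$, $x\in E$, as follows. Edges within a fiber
have length one, and edges between $G_x$ and $G_y$, $x\ne y$, have length
$d_E(x,y)$. For each $g\in\Lip_1(G)$, the fiber averages $\bar g$ form a
contraction on $E$, and $\|g-\bar g(x)\|_{L_p(G_x)}\le C_p$ for the
uniform probability on $G_x$. Here $C_p$ depends only on $p<\infty$
\cite[Lemma~2.1, (2.2) and (2.3)]{PT}.
\item[(G2)] Given $D>0$, every metric graph of sufficiently large girth
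is a $2$-Lipschitz retract of its closed $D$-neighborhood in any metric
space that contains it isometrically \cite[Lemma~2.2]{PT}.
\end{enumerate}

\begin{lemma}\label{lem:sphere}
For every $D\ge1$ there are graphs $G$ with unit edges and arbitrarily
large girth, and contractions $T_D:G\to\ell_2^N$ with
$\|T_D\|_\infty\le D/2$, such that the restriction of $T_D$ to the
vertices has Lipschitz $p$-summing norm at least $c_pD$ for every
$1\le p<\infty$. The constant $c_p>0$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sphere of radius $D/2$ in $\ell_2^N$, where
$N=\lceil D^2\rceil+1$. Let $E$ be a finite $1/8$-net of $\Sigma$, with
the metric $\lceil\|x-y\|_2\rceil$, and let $e:\Sigma\to E$ be a
measurable nearest-point map. Take $G$ from (G1). Let $T_D$ equal $x$ on
$G_x$ and be affine on the edges. It is a contraction bounded by $D/2$.
The edge lengths are integers, so we may subdivide $G$ into unit edges.

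Let $\xi,\xi'$ be independent uniform points of $\Sigma$, and choose
$u,u'$ uniformly in the fibers over $e(\xi),e(\xi')$. The law of $(u,u')$
is a test. By Jensen's inequality $\E\|\xi-\xi'\|_2\ge D/2$, so
$\E\|T_Du-T_Du'\|_2\ge D/2-1/4\ge D/4$.

For $g\in\Lip_1(G)$, the function $f=\bar g\circ e$ satisfies
$|f(a)-f(b)|\le\|a-b\|_2+2$. It is therefore within $2$ of the
contraction $a\mapsto\inf_b(f(b)+\|a-b\|_2)$. By L\'evy's concentration
inequality \cite{MS}, a real contraction on $\Sigma$ deviates from its
mean by at most $C\sqrt p\,D/\sqrt N\le C\sqrt p$ in $L_p$. Together with
the fiber estimate in (G1), this bounds $\|g(u)-g(u')\|_{L_p}$ by a
constant depending only on $p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Take girth greater than $20D$ in Lemma~\ref{lem:sphere}, and let $M$ be
the vertex set with the metric $d_D$. Its nonzero distances lie in
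$[1,D]$, and $T_D$ is a contraction on $M$. Real contractions for $d_D$
are contractions for $d_G$, so $\pL(T_D|_M)\ge c_pD$. On the other hand,
$\tau_{p,\ell_q}(T_D|_M)\le C_{\ell_q}D^{1/s}$ by
Proposition~\ref{prop:pullback}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $D\ge1$. Take $G$ and $T_D$ from Lemma~\ref{lem:sphere}, with girth
large enough for both Proposition~\ref{prop:pullback} and (G2). Embed $G$
isometrically in $\ell_\infty(G)$, and let $P$ be the retraction from
(G2). Put $\theta(z)=(1-\dist(z,G)/D)_+$. Define
$\widetilde T(z)=\theta(z)T_D(Pz)$ on the closed $D$-neighborhood of $G$,
and $\widetilde T=0$ elsewhere. Then
\[
 \|\widetilde Tz-\widetilde Tz'\|_2
 \le d_D(Pz,Pz')+\frac D2|\theta(z)-\theta(z')|,
\]
where the first term is omitted unless both points lie in the
neighborhood. In particular, $\Lip(\widetilde T)\le3$.

Let $V$ have martingale type $s$, and let $S:A\to\ell_\infty(G)$ be a
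contraction on a finite subset of $V$. On the preimage of the
neighborhood, $P\circ S$ is $2$-Lipschitz. Apply
Proposition~\ref{prop:pullback} to it after rescaling, and extend the
resulting random contraction to $A$. Choosing with equal probabilities
between this function and the contraction $D\,\theta\circ S$, we obtain
$\tau_{1,V}(\widetilde T)\le C_VD^{1/s}$.

Fix an integer $j\ge1$. The implication (i)$\Rightarrow$(ii) of
Theorem~\ref{thm:main}, applied to $X$, gives a contraction from a finite
subset of $X$ into $\ell_\infty(G)$ whose composition with $\widetilde T$
has Lipschitz $j$-summing norm at least $c_jD/2$. Extend this contraction
to $X$ coordinatewise. Compose it with $\widetilde T$ and with a linear
embedding $J:\ell_2^N\to Y$ satisfying $\|h\|/6\le\|Jh\|\le\|h\|/3$,
which exists by Dvoretzky's theorem. We obtain a contraction
$U_{j,D}:X\to Y$, with bounded finite-dimensional range, such that
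\begin{equation}\label{eq:blocks}
 \pi_j^{\mathrm L}(U_{j,D})\ge c_jD/12,\qquad
 \tau_{1,V}(U_{j,D})\le C_VD^{1/s}
\end{equation}
for every $s\in(1,2]$ and every $V$ of martingale type $s$. Replacing
$U_{j,D}(x)$ by $\eta U_{j,D}(x/\eta)$ preserves these properties, so we
may assume $\|U_{j,D}\|_\infty\le1$.

We choose $D_j\ge2^j$ inductively, and put $a_j=(\log D_j)/D_j$ and
$T^{(j)}=\sum_{i\le j}a_iU_{i,D_i}$. The map $T^{(j-1)}$ has
finite-dimensional range, so its Lipschitz $j$-summing norm is finite. By
\eqref{eq:blocks}, $\pi_j^{\mathrm L}(T^{(j)})>j+1$ for all large $D_j$.
Take $D_j$ so large that, in addition, $a_j\le2^{-j}$ and adding an
$a_j$-Lipschitz map changes the quotient in \eqref{eq:def} by at most
$2^{-j}$ on each test fixed at an earlier stage. Then fix a test
witnessing $\pi_j^{\mathrm L}(T^{(j)})>j+1$.

The sum $T=\sum_ja_jU_{j,D_j}$ is a contraction. It is a uniform limit of
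maps with bounded finite-dimensional range, so its range is relatively
compact. The $j$th test gives $\pi_j^{\mathrm L}(T)>j$. Since
$\pL(T)\ge\pi_j^{\mathrm L}(T)$ for $j\ge p$, we have $\pL(T)=\infty$ for
all finite $p$. Finally, a superreflexive space $V$ has some martingale
type $s>1$, and \eqref{eq:blocks} yields
\[
 \tau_{1,V}(T)\le C_V\sum_jD_j^{1/s-1}\log D_j<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(i)} in
Theorem~\ref{thm:main}]
Take $T:c_0\to\ell_2$ from Theorem~\ref{thm:universal}. If $V$ is
superreflexive, then
$\pL(T\circ F)\le\pi_1^{\mathrm L}(T\circ F)\le\tau_{1,V}(T)\Lip(F)<\infty$
for every Lipschitz map $F:V\to c_0$, whereas $\pL(T)=\infty$. Thus (iv)
fails.
\end{proof}

\end{document}
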